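\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\X}{\mathcal{X}}
\DeclareMathOperator{\dv}{div}
\numberwithin{equation}{section}

\begin{document}

\title{Bers's theorem for anisotropic equations with unbounded flux}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bers proved that every isolated singularity of a minimal graph is removable, and Finn extended this to equations with bounded flux. We study which other divergence form equations have this property. For monotone equations with measurable coefficients and growth exponents $1\le p_1\le\cdots\le p_n$, we show that all isolated singularities are removable, without any sign or growth assumption on the solution, if and only if
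\begin{align*}
\sum_{i=1}^n\frac1{p_i}\ge 1+\frac{n-1}{p_n}.
\end{align*}

For arbitrary even convex growth in the plane, the property holds exactly when one component of the flux is bounded. In every dimension $n\ge3$ it also holds for some analytic, uniformly convex integrands. We find the sharp lower growth condition and the sharp $(p,q)$-gap that force a nonremovable singularity to exist.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}
This paper concerns isolated singularities of solutions of
\begin{align}\label{PDE}
\dv A(x,Du)=0
\end{align}
in dimension $n\ge2$. The field $A:\R^n\times\R^n\to\R^n$ is measurable in $x$ and continuous in $\xi$, and it satisfies
\begin{gather}
(A(x,\xi)-A(x,\zeta))\cdot(\xi-\zeta)\ge0,\qquad A(x,\xi)\cdot\xi>0\quad\text{for }\xi\ne0,\label{A1}\\
F(\xi/\Lambda)+F^*(A(x,\xi)/\Lambda)\le A(x,\xi)\cdot\xi+\Lambda.\label{A2}
\end{gather}
Here $\Lambda\ge1$, the function $F:\R^n\to[0,\infty)$ is even and convex with $F(0)=0$ and $F(\xi)\to\infty$ as $|\xi|\to\infty$, and $F^*$ is its Legendre transform. These assumptions are in force throughout. We call $F$ \emph{superlinear} if $F(\xi)/|\xi|\to\infty$ as $|\xi|\to\infty$.

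Two families of examples should be kept in mind.
\begin{enumerate}
\item The Euler--Lagrange equation $\dv DF(Du)=0$, where $F$ is also strictly convex and $C^1$. Then \eqref{A2} holds with $\Lambda=1$. The growth of $F$ may be linear, polynomial or faster.
\item The anisotropic equation with exponents $p_i>1$ and measurable coefficients,
\begin{align}\label{piLap}
\sum_i D_i\big(a_i(x)|D_iu|^{p_i-2}D_iu\big)=0,\qquad \Lambda^{-1}\le a_i\le\Lambda.
\end{align}
\end{enumerate}

Solutions are understood to be locally bounded weak solutions of locally finite energy; see Definition \ref{soldef}. We say that \eqref{PDE} has the \emph{Bers property} if, for every open set $\Omega\ni0$, every solution in $\Omega\setminus\{0\}$ is a solution in $\Omega$. Nothing is assumed about the behavior of the solution as $x\to0$. By a \emph{fundamental solution} we mean a solution $u\ge0$ in $B_1\setminus\{0\}$ such that
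\begin{align}\label{fund}
\int A(x,Du)\cdot D\varphi\,dx=1\quad\text{for all }\varphi\in C_c^\infty(B_1)\text{ equal to $1$ near }0.
\end{align}
An equation with a fundamental solution does not have the Bers property.

Bers \cite{Bers} discovered the property for the minimal surface equation. The question of which equations share it goes back to Finn \cite{Finn53,Finn61}, who showed that boundedness of the flux $A$ is enough. De Giorgi and Stampacchia \cite{DGS} and Serrin \cite{Serrin65} replaced the point by a compact set of zero $(n-1)$-dimensional measure. A recent treatment of radial integrands is due to Bildhauer and Fuchs \cite{BF}. All of these results concern linear growth. For radial integrands this restriction is necessary, because a radial fundamental solution exists as soon as the flux is unbounded. Likewise, the removability theorems for $p$-growth with $p>1$ require a bound on the solution \cite{Serrin64}.

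For anisotropic growth, the theory has been developed in the range
\begin{align}\label{subcrit}
p_n<\frac{(n-1)\bar p}{n-\bar p},\qquad\text{where }\bar p=\Big(\frac1n\sum_i\frac1{p_i}\Big)^{-1}<n.
\end{align}
In this range Boccardo, Gallou\"et and Marcellini \cite{BGM} solved problems with measure data. Namlyeyeva, Shishkov and Skrypnik \cite{NSS} found sharp pointwise growth conditions for removability, and C\^irstea and V\'etois \cite{CV} constructed and estimated fundamental solutions. Measure data problems with general convex growth are treated in \cite{ACCZ}. Removability without a growth assumption is known when a strong absorption term is added to the equation \cite{BV,VV,Skrypnik}. To our knowledge, no equation \eqref{PDE} with superlinear $F$ was known to have the Bers property.

Our first theorem answers the question for all equations with power growth in each direction.

\begin{thm}\label{Main1}
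Let $1\le p_1\le\cdots\le p_n<\infty$ and suppose that, for some $c,C>0$,
\begin{align*}
c\sum_i|\xi_i|^{p_i}-C\le F(\xi)\le C\Big(1+\sum_i|\xi_i|^{p_i}\Big).
\end{align*}
Then \eqref{PDE} has the Bers property if and only if
\begin{align}\label{pcond}
\sum_{i=1}^n\frac1{p_i}\ge1+\frac{n-1}{p_n}.
\end{align}
If \eqref{pcond} fails, then \eqref{PDE} has a fundamental solution.
\end{thm}

The next theorem needs no coordinate structure and no doubling condition. A \emph{Young function} is a convex function $\phi:[0,\infty)\to[0,\infty)$ that vanishes exactly at $0$.

\begin{thm}\label{Main2}
Equation \eqref{PDE} has a fundamental solution in each of the following cases.
\begin{enumerate}
\item $n=2$ and $F$ is superlinear.
\item $n\ge3$ and $F(\xi)\ge c\,\phi(|\xi|)-C$ for a Young function $\phi$ with
\begin{align}\label{calderon}
\int_1^\infty\Big(\frac{t}{\phi(t)}\Big)^{\frac1{n-2}}dt<\infty.
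\end{align}
\item $n\ge3$ and $c|\xi|^p-C\le F(\xi)\le C(1+|\xi|^q)$, where $1<p\le q<\infty$ and
\begin{align}\label{gap}
\frac{n-1}{p}<1+\frac{n-2}{q}.
\end{align}
\end{enumerate}
\end{thm}

Each of the three hypotheses is sharp. We write $\xi=(\xi',\xi_n)$.

\begin{thm}\label{Main3}
Every equation satisfying \eqref{A1} and \eqref{A2} has the Bers property in each of the following cases.
\begin{enumerate}
\item $F$ is not superlinear.
\item $n\ge3$ and $F(\xi)=\phi(|\xi'|)+h(|\xi_n|)$. Here $\phi$ is any Young function with $\phi(2t)\le C\phi(t)$ for which \eqref{calderon} fails, and $h\ge\phi$ is a suitable Young function depending only on $\phi$ and $n$.
\item $n\ge3$ and $F(\xi)=|\xi'|^p+|\xi_n|^q$, where $1<p\le q<\infty$ and \eqref{gap} fails.
\end{enumerate}
In particular, when $n=2$ the Bers property holds if and only if $F$ is not superlinear.
\end{thm}

For classical solutions we obtain Bers's theorem in its original form for some uniformly convex integrands.

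\begin{cor}\label{classical}
Let $u\in C^2(B_1\setminus\{0\})$ solve one of the equations
\begin{align*}
D_{11}u+D_{22}u+\cosh(D_3u)D_{33}u&=0\qquad(n=3),\\
\Delta u+D_n\big((D_nu)^3\big)&=0\qquad(n\ge4).
\end{align*}
Then $u$ extends to a $C^\infty$ solution in $B_1$.
\end{cor}

\begin{rmk}
Theorem \ref{Main3}(1) is Finn's argument with flat boxes in place of balls, and we do not claim it as new. The existence statement in Theorem \ref{Main1} overlaps with \cite{BGM,CV}.

Apart from Theorem \ref{Main2}(1) and (2), the superlinear results come from two criteria for general $F$, Theorems \ref{remthm} and \ref{seriesthm}. These are complementary for power growth, endpoint included. They are not complementary for every convex $F$ when $n\ge3$, and we do not claim a characterization in that generality.
\end{rmk}

\subsection{Discussion of the growth conditions}
Condition \eqref{pcond} always holds when $p_1=1$, so Theorem \ref{Main1} contains the bounded flux case. For $\bar p<n$ it is the negation of \eqref{subcrit}. Byun and Kim \cite{BK} showed that, for constant coefficients and $p_1\ge2$, the same threshold decides the validity of the intrinsic Harnack inequality.

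When $p_1=\cdots=p_{n-1}=2$ and $n\ge4$, condition \eqref{pcond} reads $p_n-1\ge\frac{n-1}{n-3}$. This is the Brezis--V\'eron condition \cite{BV} for $-\Delta v+|v|^{p_n-2}v=0$ in $\R^{n-1}$. The proof explains the coincidence: near an isolated singularity, diffusion in the direction $x_n$ acts as absorption for the other variables.

Condition \eqref{calderon} is Calder\'on's condition \cite{Calderon} in dimension $n-1$. For $\phi(t)=t^p$ it means $p>n-1$. The range \eqref{gap} is strictly smaller than the range $\frac1p-\frac1q\le\frac1{n-1}$ in which minimizers are locally bounded \cite{HS}.

\subsection{Outline of the proof}
Let $u$ be a solution in a punctured ball of radius $a$, and let $M$ bound $u$ near the outer boundary. However fast $w=(u-M)_+$ grows, it vanishes at both ends of almost every segment parallel to the $x_n$-axis. The one-directional Poincar\'e inequality, familiar in anisotropic problems \cite{FGK}, therefore lets the energy control a rapidly growing function $H$ of $w$ itself.

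We cut off the singularity only in the slow variables, where the growth is given by a function $G$. To compare $G$ with $H$, we introduce a variable $t$ for the size of $w$ and then maximize over it:
\begin{align*}
\Theta_k(\zeta)=\sup_{t\ge0}\big\{G((k+t)\zeta)-H(t)\big\}.
\end{align*}
This way of balancing different directional homogeneities is used for barriers in \cite{BK}. Here it defines a nonlinear capacity, in the spirit of Baras and Pierre \cite{BP}. If that capacity is $O(k)$, the flux leaving the singularity is at most a positive power of $a$. Since the flux does not depend on $a$, it vanishes. This last step is what includes the critical exponent.

For the converse, we approximate the Dirac mass and must prevent the solutions from blowing up along a needle. Under \eqref{calderon} it suffices to choose a good sphere. In general, an isoperimetric argument on level sets, of the kind introduced by Talenti \cite{Talenti}, bounds $\int|A|$ over a half-space by a superlinear power of the flux entering it. A De Giorgi iteration on this flux then bounds the solutions away from the pole.

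Section \ref{sec2} collects the preliminaries. Section \ref{sec3} proves the flux estimate, Section \ref{sec4} deduces removability, and Section \ref{sec5} constructs the cut-off functions. Fundamental solutions are built in Sections \ref{sec6} and \ref{sec7}. Section \ref{sec8} completes the proofs of the results stated above.

\section{Notation and Preliminaries}\label{sec2}
We write $B_r$ for the ball of radius $r$ centered at $0$, and $p'=p/(p-1)$. Suprema of measurable functions are essential suprema. For the function $u$ under discussion we put
\begin{align*}
\A=A(x,Du),\qquad \E=\A\cdot Du\ge0.
\end{align*}
By \eqref{A1}, $A(x,0)=0$, and $\E=0$ only where $Du=0$. Young's inequality and \eqref{A2} give
\begin{align}\label{young}
s|\A\cdot\zeta|\le\E+\Lambda+F(\Lambda s\zeta)\qquad\text{for }s\ge0,\ \zeta\in\R^n.
\end{align}
Taking $s=|Du|+1$ and $|\zeta|=1$ shows that $A(x,\xi)$ is bounded when $\xi$ is bounded. Since $F$ is finite, $F^*$ is superlinear. Also $F(\xi)\ge c|\xi|-C$, and $F(\theta\xi)\le|\theta|F(\xi)$ for $|\theta|\le1$.

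\begin{defn}\label{soldef}
A function $u\in W^{1,1}_{\rm loc}(\Omega)\cap L^\infty_{\rm loc}(\Omega)$ is a \emph{solution} in $\Omega$ if $\E\in L^1_{\rm loc}(\Omega)$ and $\dv\A=0$ in the sense of distributions.
\end{defn}

By \eqref{A2}, the functions $F(Du/\Lambda)$, $F^*(\A/\Lambda)$ and $\A$ are locally integrable whenever $\E$ is.

Let $\X$ be the space of compactly supported $\varphi\in W^{1,1}(\R^n)$ such that $F(D\varphi/N)\in L^1$ for some $N>0$. Let $\X_0$ be the subspace of functions supported in $\overline{B_1}$. Both spaces are stable under truncation, and their bounded elements may be multiplied by Lipschitz functions. The next lemma justifies all test functions used below.

\begin{lem}\label{testlem}
Let $F^*(\sigma/\Lambda)\in L^1_{\rm loc}(\Omega)$ and $-\dv\sigma=f\in L^\infty(\Omega)$. Then $\int\sigma\cdot D\varphi=\int f\varphi$ for every $\varphi\in\X$ supported in $\Omega$. If $\Omega=B_1$ and $F^*(\sigma/\Lambda)\in L^1(B_1)$, the identity holds for every $\varphi\in\X_0$.
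\end{lem}
\begin{proof}
Let $\varphi_\epsilon=\varphi*\rho_\epsilon$ be a mollification. By the inequalities of Young and Jensen,
\begin{align*}
|\sigma\cdot D\varphi_\epsilon|\le\Lambda N\big(F^*(\sigma/\Lambda)+F(D\varphi/N)*\rho_\epsilon\big).
\end{align*}
The right-hand side is equi-integrable near the support of $\varphi$, so Vitali's theorem gives the first claim. For the second, apply the first to $\tau\varphi(x/\tau)$ and let $\tau\uparrow1$ in the same way.
\end{proof}

We shall use Minty's argument in its usual form for nonreflexive spaces; compare \cite{Gossez}.

\begin{lem}\label{minty}
Let $F$ be superlinear, let $U$ be a bounded open set, and suppose that $\int_UA(x,\xi_j)\cdot\xi_j$ is bounded. Along a subsequence, $\xi_j\rightharpoonup\xi$ and $A(x,\xi_j)\rightharpoonup\sigma$ in $L^1(U)$, with $F(\xi/\Lambda),F^*(\sigma/\Lambda)\in L^1(U)$. If $\eta\ge0$ is bounded and
\begin{align*}
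\int_U\eta\,A(x,\xi_j)\cdot\xi_j\longrightarrow\int_U\eta\,\sigma\cdot\xi,
\end{align*}
then $\sigma=A(x,\xi)$ almost everywhere in $\{\eta>0\}$.
\end{lem}
\begin{proof}
The first claim follows from \eqref{A2}, the Dunford--Pettis theorem and lower semicontinuity. Monotonicity then gives $\int\eta(\sigma-A(x,\zeta))\cdot(\xi-\zeta)\ge0$ for every bounded field $\zeta$. Take $\zeta=\xi1_{\{|\xi|\le l\}}+t\omega$, where $t>0$ and $\omega$ is bounded and vanishes outside $\{|\xi|\le i\}$ for some $i\le l$. We obtain
\begin{align*}
t\int\eta\,(\sigma-A(x,\xi+t\omega))\cdot\omega\le\int_{\{|\xi|>l\}}\eta\,\sigma\cdot\xi.
\end{align*}
Let $l\to\infty$, divide by $t$, and let $t\to0$. Since $\omega$ and $i$ are arbitrary, the claim follows.
\end{proof}

Our last tool is an affine form of the Sobolev inequality.

\begin{lem}\label{sobolev}
Let $K=-K$ be a convex body with support function $h_K$, and let $P$ be a half-space. For every compactly supported $\varphi\in W^{1,1}(\R^n)$,
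\begin{align*}
|K|^{1/n}\|\varphi\|_{L^{n'}(P)}\le C(n)\int_Ph_K(D\varphi).
\end{align*}
\end{lem}
\begin{proof}
By John's theorem there is a linear map $T$ with $TB_1\subset K$ and $|\det T|\ge c(n)|K|$. Then $|T^{\top}\xi|\le h_K(\xi)$. Apply the usual Sobolev inequality to $\varphi\circ T$ on the half-space $T^{-1}P$.
\end{proof}

\section{Basic flux estimate}\label{sec3}
This section bounds the flux near a singular point by a quantity that does not depend on the solution.

For $1\le m\le n-1$, write $x=(y,z)\in\R^m\times\R^{n-m}$ and set
\begin{align*}
G(\zeta)=F(\zeta,0)\quad(\zeta\in\R^m),\qquad H(t)=\min\{F(\xi):\xi_n=t\}.
\end{align*}
Both functions are even and convex and vanish at $0$. For $k\ge1$ define
\begin{align}\label{Theta}
\Theta_k(\zeta)=\sup_{t\ge0}\big\{G((k+t)\zeta)-H(t)\big\}.
\end{align}
Then $\Theta_k(0)=0$ and $\Theta_k(\zeta)\ge G(k\zeta)$.

A \emph{cut-off sequence} is a sequence of Lipschitz functions $\eta_j:\R^m\to[0,1]$ such that $\eta_j=0$ near $0$ and $\eta_j=1$ for $|y|\ge r_j$, where $r_j\to0$. We also regard $\eta_j$ as a function on $\R^n$ that is independent of $z$.

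\begin{defn}
The function $F$ satisfies \emph{condition} (R) if there are $m$, a cut-off sequence $\eta_j$, numbers $k_j\to\infty$ and a constant $C_0$ such that
\begin{align}\label{R}
\int_{\{\eta_j>0\}}\eta_j\,\Theta_{k_j}\Big(\frac{D\eta_j}{\eta_j}\Big)\,dy\le C_0k_j.
\end{align}
\end{defn}

\begin{lem}\label{fluxlem}
Suppose that $F$ satisfies {\rm(R)} or is not superlinear. Then, after a rotation in the second case, there are $m$, a cut-off sequence $\eta_j$ and a constant $C_1$ with the following properties.
\begin{enumerate}
\item For every $s>0$, $\limsup_j\int_{\R^m}G(sD\eta_j)\,dy\le C_1s$.
\item Let $u$ be a solution in $\Omega\setminus\{0\}$, let $a\le(2\Lambda)^{-2}$ with $\overline{B_a}\subset\Omega$, and let $u\le M$ in $B_a\setminus B_{a/2}$. Then
\begin{align*}
\limsup_{j\to\infty}\int_{B_a\cap\{u>M\}}|\A\cdot D\eta_j|\,dx\le C_1a^{n-m}.
\end{align*}
\end{enumerate}
\end{lem}
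\begin{proof}
\textbf{Case 1: $F$ is not superlinear.}
There are $|\xi_i|\to\infty$ with $F(\xi_i)\le L|\xi_i|$. After passing to a subsequence and rotating, $\xi_i/|\xi_i|\to e_1$. Convexity gives $F(te_1)\le L|t|$. Letting $s\to\infty$ in \eqref{young}, we get $|\A\cdot e_1|\le\Lambda L$. Both claims now hold with $m=1$ and $\eta_j=\min\{1,(j|y|-1)_+\}$, because $\int|\eta_j'|=2$.

\textbf{Case 2: $F$ satisfies (R).}
Write $\eta=\eta_j$ and $k=k_j$, and recall that $D\eta=0$ almost everywhere in $\{\eta=0\}$. If $k\ge s$, then
\begin{align*}
G(sD\eta)\le\frac{s\eta}{k}G\Big(\frac{kD\eta}{\eta}\Big)\le\frac sk\,\eta\,\Theta_k\Big(\frac{D\eta}\eta\Big),
\end{align*}
which proves (1).

For (2), let $w=(u-M)_+1_{B_a}$ and $W=\{w>0\}$. The function $\eta w$ has compact support in $\Omega\setminus\{0\}$. Testing with it gives
\begin{align}\label{cacc}
\int_W\eta\,\E\le\int_Ww|\A\cdot D\eta|<\infty.
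\end{align}
Put $t=w/(2a\Lambda)$. On almost every line parallel to the $x_n$-axis we have $y\ne0$ and $w\le\int_{-a}^a|D_nw|\,dx_n$. On such a line, Jensen's inequality yields
\begin{align*}
\int_{-a}^aH(t)\,dx_n\le\int_{-a}^aH(D_nw/\Lambda)\,dx_n.
\end{align*}
Since $\eta$ does not depend on $x_n$, it follows from \eqref{A2} that
\begin{align}\label{poinc}
\int_W\eta\,H(t)\le\int_W\eta\,(\E+\Lambda).
\end{align}
Next use \eqref{young} with $s=(k+t)/\Lambda$ and $\zeta=D\eta/\eta$, and multiply by $\eta$. By \eqref{Theta},
\begin{align*}
\frac{k+t}{\Lambda}|\A\cdot D\eta|\le\eta\Big(\E+\Lambda+H(t)+\Theta_k\Big(\frac{D\eta}{\eta}\Big)\Big).
\end{align*}
We integrate over $W$ and apply \eqref{poinc} and \eqref{R}:
\begin{align*}
\frac k\Lambda\int_W|\A\cdot D\eta|+\frac1{2a\Lambda^2}\int_Ww|\A\cdot D\eta|
\le2\int_W\eta\,\E+2\Lambda|B_a|+(2a)^{n-m}C_0k.
\end{align*}
Since $(2a\Lambda^2)^{-1}\ge2$, inequality \eqref{cacc} lets us absorb the first term on the right. Hence
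\begin{align*}
\int_W|\A\cdot D\eta_j|\le\frac{2\Lambda^2|B_a|}{k_j}+\Lambda C_0(2a)^{n-m},
\end{align*}
and (2) follows.
\end{proof}

\section{Removability}\label{sec4}
We first deduce from Lemma \ref{fluxlem}(1) that the origin has zero capacity.

\begin{lem}\label{caplem}
Under the assumptions of Lemma \ref{fluxlem}, let $s>0$ and $i\in\mathbb N$. There is a Lipschitz function $\psi_i:\R^n\to[0,1]$, supported in $B_{1/i}$ and equal to $1$ near $0$, such that $\int F(sD\psi_i)\le1/i$.
\end{lem}
\begin{proof}
Let $\chi:\R^{n-m}\to[0,1]$ be smooth, supported in the unit ball and equal to $1$ near $0$. For $\psi=(1-\eta_j(y))\chi(z/b)$, convexity gives
\begin{align*}
\int F(sD\psi)\le Cb^{n-m}\int_{\R^m}G(2sD\eta_j)\,dy+C(b,s)\,r_j^m.
\end{align*}
Choose $b$ small and then $j$ large.
\end{proof}

\begin{thm}\label{remthm}
If $F$ satisfies {\rm(R)} or is not superlinear, then \eqref{PDE} has the Bers property.
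\end{thm}
\begin{proof}
Let $u$ be a solution in $\Omega\setminus\{0\}$ and fix $a$ as in Lemma \ref{fluxlem}. All test functions are extended by zero outside $B_a$.

\textbf{Step 1: boundedness.}
For $0<b\le a$ put $M_b=\sup_{B_a\setminus B_{b/2}}u$. Test the equation with $\eta_j\min\{(u-M_b)_+,\ell\}$, where $\ell>0$. Fatou's lemma and Lemma \ref{fluxlem}(2), applied in $B_b$, give
\begin{align}\label{strip}
\int_{B_a\cap\{M_b<u<M_b+\ell\}}\E\le C_1\ell\,b^{n-m}.
\end{align}
The function
\begin{align*}
g(t)=\min\{(t-M_a)_+,1\}-\min\{(t-M_b)_+,1\}
\end{align*}
takes values in $[0,1]$ and vanishes outside $(M_a,M_b+1)$. By \eqref{strip} with $a$ in place of $b$, the function $\E$ is integrable on $S=B_a\cap\{M_a<u<M_b+1\}$. Take $\psi_i$ from Lemma \ref{caplem} with $s=\Lambda$ and test with $(1-\psi_i)g(u)$. By \eqref{young},
\begin{align*}
\Big|\int_S(1-\psi_i)g'(u)\E\Big|\le\int_S|\A\cdot D\psi_i|\le\int_{S\cap B_{1/i}}(\E+\Lambda)+\frac1i\longrightarrow0.
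\end{align*}
Therefore
\begin{align*}
\int_{B_a\cap\{M_a<u<M_a+1\}}\E=\int_{B_a\cap\{M_b<u<M_b+1\}}\E\le C_1b^{n-m}.
\end{align*}
Letting $b\to0$ shows that $\min\{(u-M_a)_+,1\}$ has zero gradient in the connected set $B_a\setminus\{0\}$. Hence $u\le M_a$ there. The same argument applies to $-u$, because $-A(x,-\xi)$ also satisfies \eqref{A1} and \eqref{A2}. Thus $|u|\le M$ in $B_a$ for some $M$.

\textbf{Step 2: finite energy.}
Let $\psi_i$ now correspond to $s=2\Lambda(2M+1)$, with $1/i<a/2$. Let $\chi$ be a Lipschitz function that vanishes in $B_{a/2}$ and equals $1$ near $\partial B_a$. The function
\begin{align*}
\varphi=\big(u+M+1-(2M+1)(\psi_i+\chi)\big)_+
\end{align*}
has compact support in $B_a\setminus\{0\}$ and is positive in $B_{a/2}\setminus B_{1/i}$. Testing with it and using \eqref{young}, we obtain
\begin{align*}
\int_{\{\varphi>0\}}\E\le\frac12\int_{\{\varphi>0\}}(\E+\Lambda)+\frac12\int_{B_a}\big(F(sD\psi_i)+F(sD\chi)\big).
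\end{align*}
Absorbing the finite energy term and letting $i\to\infty$ gives $\E\in L^1(B_{a/2})$. Hence $Du$ and $\A$ are integrable near $0$. Since $u$ is bounded and $n\ge2$, we have $u\in W^{1,1}_{\rm loc}(\Omega)$.

Finally, \eqref{young} now gives $\int|\A\cdot D\psi_i|\to0$. Testing with $(1-\psi_i)\varphi$ for arbitrary $\varphi\in C_c^\infty(B_a)$ shows that the equation holds across the origin.
\end{proof}

\section{Cut-off functions}\label{sec5}
We verify (R) in three situations. Each time we construct one function $\eta$ for every integer $k\ge1$, with constants independent of $k$. Since $\Theta_k(0)=0$, only the set $\{0<\eta<1\}$ contributes to \eqref{R}.

\begin{lem}\label{powerlem}
Suppose that $G(\zeta)\le C(1+\sum_{i\le m}|\zeta_i|^{p_i})$ and $H(t)\ge c|t|^q-C$, where $1\le p_i<q$ and
\begin{align}\label{mcond}
\sum_{i\le m}\Big(\frac q{p_i}-1\Big)\ge q-1.
\end{align}
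Then {\rm(R)} holds.
\end{lem}
\begin{proof}
Put $s_i=p_iq/(q-p_i)$. Young's inequality in the variable $t$ gives
\begin{align*}
\Theta_k(\zeta)\le C\Big(1+\sum_{i\le m}\big((k|\zeta_i|)^{p_i}+|\zeta_i|^{s_i}\big)\Big).
\end{align*}
Let $\rho_i=k^{1-q/p_i}$. Then $\rho_i\to0$ as $k\to\infty$, and $(k/\rho_i)^{p_i}=\rho_i^{-s_i}=k^q$. Define
\begin{align*}
\theta=\min\Big\{1,\Big(\max_{i\le m}\frac{|y_i|}{\rho_i}-1\Big)_+\Big\},\qquad\eta=\theta^N,\qquad N=\max_is_i.
\end{align*}
We have $|D_i\eta|/\eta\le N/(\theta\rho_i)$, so $\eta\,\Theta_k(D\eta/\eta)\le Ck^q$. The integral in \eqref{R} is thus at most $Ck^q\prod_i\rho_i$, which is at most $Ck$ by \eqref{mcond}.
\end{proof}

\begin{lem}\label{explem}
Suppose that $m\ge2$, $G(\zeta)\le C(1+|\zeta|^m)$ and $H(t)\ge ce^{|t|}-C$. Then {\rm(R)} holds.
\end{lem}
\begin{proof}
The quantity $Ct^m|\zeta|^m-ce^t$ can be positive only if $t\le C'\log(2+|\zeta|)$. Hence
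\begin{align*}
\Theta_k(\zeta)\le C+C|\zeta|^m\big(k+\log(2+|\zeta|)\big)^m.
\end{align*}
Take $\theta=\min\{1,(2+k^{-1}\log|y|)_+\}$ and $\eta=\theta^{m+1}$. In the annulus $e^{-2k}<|y|<e^{-k}$, the vector $\zeta=D\eta/\eta$ satisfies
\begin{align*}
|\zeta|=\frac{m+1}{k|y|\theta},\qquad k+\log(2+|\zeta|)\le Ck(1+|\log\theta|).
\end{align*}
Since $\theta(1+|\log\theta|)^m$ is bounded, $\eta\,\Theta_k(\zeta)\le C|y|^{-m}$. Its integral over the annulus is at most $Ck$.
\end{proof}

\begin{lem}\label{orliczlem}
Let $n\ge3$, and let $\phi$ be a superlinear Young function with $\phi(2t)\le C\phi(t)$ for which \eqref{calderon} fails. There is a Young function $h\ge\phi$ such that $F(\xi)=\phi(|\xi'|)+h(|\xi_n|)$ satisfies {\rm(R)}.
\end{lem}
\begin{proof}
Let $m=n-1$. Fix $\nu\ge1$ such that $\phi(\mu t)\le C\mu^\nu\phi(t)$ for $\mu\ge1$. The function $\varrho(t)=(t/\phi(t))^{1/(m-1)}$ is nonincreasing, tends to $0$, and is not integrable at infinity. Choose $T_k$ with $\int_k^{T_k}\varrho=2k$ and set
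\begin{align*}
f(y)=\int_k^{T_k}(\varrho(t)-|y|)_+\,dt.
\end{align*}
Then $f$ is radially nonincreasing, $f(0)=2k$, and $f=0$ for $|y|\ge\varrho(k)$. For almost every $y$, the number $\tau=|Df(y)|$ is the length of the interval $\{t\in(k,T_k):\varrho(t)>|y|\}$. In particular $\tau\le T_k$. If $\tau>0$, then $\varrho(\tau)>|y|$, and so $\phi(\tau)\le\tau|y|^{1-m}$. Consequently
\begin{align}\label{fenergy}
\int\phi(|Df|)\,dy\le\int|Df|\,|y|^{1-m}\,dy=Ck.
\end{align}

Choose a Young function $h\ge\phi$ such that $h(t)\ge(T_kt)^{2\nu}$ for all integers $k\ge1$ and all $t\ge k$. This is possible because only finitely many $k$ matter on each bounded interval.

Let $\theta=(1-f/k)_+$, $\eta=\theta^{2\nu}$ and $\zeta=D\eta/\eta$, so that $|\zeta|=2\nu|Df|/(k\theta)$. Then
\begin{align*}
\phi((k+t)|\zeta|)\le
\begin{cases}
C\theta^{-\nu}\phi(|Df|)&\text{if }t\le k,\\
C(T_kt/\theta)^\nu\le h(t)+C'\theta^{-2\nu}&\text{if }t\ge k.
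\end{cases}
\end{align*}
Hence $\eta\,\Theta_k(\zeta)\le C\phi(|Df|)+C$ on $\{0<\eta<1\}$, and \eqref{fenergy} gives \eqref{R}.
\end{proof}

\section{Fundamental solutions}\label{sec6}
In this section and the next, $F$ is superlinear. We begin with solutions whose source approximates the Dirac mass.

\begin{lem}\label{approxlem}
For $0<\epsilon<1$ there is a nonnegative $u=u_\epsilon\in\X_0$ with $\E\in L^1(B_1)$ such that
\begin{align}\label{approx}
\int\A\cdot D\varphi=\frac1{|B_\epsilon|}\int_{B_\epsilon}\varphi\qquad\text{for all }\varphi\in\X_0.
\end{align}
Moreover,
\begin{align}\label{unitflux}
\int_{\{s<u<t\}}\E\le t-s\qquad\text{for }0\le s<t.
\end{align}
\end{lem}
\begin{proof}
Let $f=1_{B_\epsilon}/|B_\epsilon|$. Take increasing finite-dimensional subspaces of $C_c^\infty(B_1)$ whose union is dense in the $C^1$ norm. By \eqref{A2} and superlinearity,
\begin{align*}
\|Dv\|_{L^1}^{-1}\int A(x,Dv)\cdot Dv\to\infty\qquad\text{as }\|Dv\|_{L^1}\to\infty.
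\end{align*}
Brouwer's theorem therefore gives Galerkin solutions $v_j$, and their energies are bounded. By Lemma \ref{minty} and Rellich's theorem, along a subsequence $v_j\to u\in\X_0$ in $L^1$ and $A(x,Dv_j)\rightharpoonup\sigma$, with $-\dv\sigma=f$. Lemma \ref{testlem} gives
\begin{align*}
\int A(x,Dv_j)\cdot Dv_j=\int fv_j\longrightarrow\int fu=\int\sigma\cdot Du.
\end{align*}
Thus $\sigma=A(x,Du)$, and \eqref{approx} follows from Lemma \ref{testlem}. Testing with the negative part of $u$ shows that $u\ge0$. Testing with $\min\{(u-s)_+,t-s\}$ gives \eqref{unitflux}.
\end{proof}

\begin{lem}\label{limitlem}
Suppose that
\begin{align}\label{away}
\limsup_{\epsilon\to0}\ \sup_{B_1\setminus B_r}u_\epsilon<\infty\qquad\text{for every }r\in(0,1).
\end{align}
Then \eqref{PDE} has a fundamental solution.
\end{lem}
\begin{proof}
By \eqref{unitflux} and \eqref{away}, the energies are bounded on each annulus $B_1\setminus B_r$. Along a diagonal subsequence, $u_\epsilon\to u$ almost everywhere, while $Du_\epsilon\rightharpoonup Du$ and $\A_\epsilon\rightharpoonup\sigma$ in $L^1$ of each annulus. The field $\sigma$ is divergence free in $B_1\setminus\{0\}$. For $0\le\eta\in C_c^\infty(B_1\setminus\{0\})$ and small $\epsilon$,
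\begin{align*}
\int\eta\,\E_\epsilon=-\int u_\epsilon\A_\epsilon\cdot D\eta\longrightarrow-\int u\,\sigma\cdot D\eta=\int\eta\,\sigma\cdot Du.
\end{align*}
The convergence uses \eqref{away}, Egorov's theorem and the equi-integrability of $\A_\epsilon$. The last equality uses Lemma \ref{testlem}. By Lemma \ref{minty}, $\sigma=A(x,Du)$. Passing to the limit in \eqref{approx} gives \eqref{fund}.
\end{proof}

When $F$ grows fast enough in every direction, \eqref{away} follows by restriction to spheres.

\begin{proof}[Proof of Theorem \ref{Main2}, parts (1) and (2)]
In case (2), the function $t/\phi(t)$ is nonincreasing and tends to $0$ by \eqref{calderon}. So $F$ is superlinear in both cases. For $\delta,d>0$ let
\begin{align*}
\tau_\delta(d)=\sup\{|\xi|:\delta F(\xi)\le|\xi|d^{2-n}\}<\infty.
\end{align*}
This function is nonincreasing in $d$, and
\begin{align}\label{split}
|\xi|d^{2-n}\le\delta F(\xi)+\tau_\delta(d)d^{2-n}\qquad\text{for all }\xi.
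\end{align}
If $n=2$, then $\tau_\delta$ is constant. If $n\ge3$ and $t$ is large, the inequality $\tau_\delta(d)>t$ implies $d\le C_\delta(t/\phi(t))^{1/(n-2)}$. In both cases $\tau_\delta$ is integrable on $(0,2)$.

Fix $r\in(0,1)$ and let $v=\min\{u_\epsilon,k\}$, where $k\ge1$ and $\epsilon<r/2$. Constants may depend on $r$, but not on $k$ or $\epsilon$. By \eqref{unitflux}, $\int F(Dv/\Lambda)\le Ck$. Poincar\'e's inequality and \eqref{split} with $d=1$ then give $\int v\le C\delta k+C_\delta$.

For almost every $\rho\in(r/2,r)$ and almost every $x\in S=\partial B_\rho$, the standard potential estimate on $S$ and \eqref{split} yield
\begin{align*}
v(x)\le C\int_Sv+C\int_S\frac{|Dv(\tilde x)|}{|x-\tilde x|^{n-2}}\,dS(\tilde x)\le C\int_S\big(v+\delta F(Dv/\Lambda)\big)+C_\delta.
\end{align*}
Averaging in $\rho$, we find a sphere $\partial B_\rho$ on which the trace of $v$ is at most $C\delta k+C_\delta$. Choose $\delta$ small and then $k$ large, so that this is at most $k/2$.

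The function $(v-k/2)_+1_{B_1\setminus B_\rho}$ belongs to $\X_0$ and vanishes on $B_\epsilon$. Inserting it in \eqref{approx} shows that it is zero. Hence $u_\epsilon\le k/2$ outside $B_r$, and Lemma \ref{limitlem} applies.
\end{proof}

\section{$L^\infty$ estimate away from the pole}\label{sec7}
We now prove \eqref{away} under a condition on the shape of the sublevel sets of $F^*$. For integers $j\ge0$ put
\begin{align*}
K_j=\{F^*\le2^j\},\qquad d_j=\max_{\sigma\in K_j}|\sigma|,\qquad\kappa_j=|K_j|^{-\frac1{n-1}},\qquad b_j=2^{-j}\sum_{i=0}^j2^i\kappa_i.
\end{align*}
Since $F$ is superlinear, $F^*$ is finite. Thus the $K_j$ are symmetric convex bodies that exhaust $\R^n$, and $\kappa_j\downarrow0$. By convexity, $K_{j+1}\subset2K_j$.

\begin{thm}\label{seriesthm}
If $F$ is superlinear and
\begin{align}\label{series}
\sum_{j\ge0}d_jb_j<\infty,
\end{align}
then \eqref{PDE} has a fundamental solution.
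\end{thm}

Assume \eqref{series} and set $S_l=\sum_jd_j\min\{\kappa_l,b_j\}$. By dominated convergence, $S_l\to0$. In the rest of the section $u=u_\epsilon$, and $C$ depends only on $n$, $F$ and $\Lambda$.

\begin{lem}\label{levellem}
Let $P$ be a half-space, $k\ge0$ and $\Phi>0$. Write $\mu(t)=|P\cap\{u>t\}|$, and suppose that
\begin{align}\label{Phi}
\int_{P\cap\{s<u<t\}}\E\le\Phi\,(t-s)\qquad\text{for }k\le s<t.
\end{align}
Then there are levels $k\le t_0\le t_1\le\cdots$ such that, for every $l\ge0$,
\begin{align}\label{levels}
\Phi\,(t_0-k)\le\mu(k),\qquad\Phi\,(t_l-t_0)\le C\Phi^{n'}2^lb_l,
\end{align}
and
\begin{align}\label{L1flux}
\int_{P\cap\{u>t_l\}}(1+|\A|)\le C\Phi^{n'}S_l.
\end{align}
\end{lem}
\begin{proof}
By Young's inequality and \eqref{A2}, $h_{K_j}(Du)\le\Lambda(F(Du/\Lambda)+2^j)\le C(\E+2^j)$. Lemma \ref{sobolev}, applied to $\min\{(u-s)_+,t-s\}$, therefore gives
\begin{align}\label{iso}
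(t-s)|K_j|^{1/n}\mu(t)^{1/n'}\le C_2\big(\Phi\,(t-s)+2^j\mu(s)\big)\qquad\text{for }k\le s<t.
\end{align}
Define
\begin{align*}
\mu_j=(2C_2\Phi)^{n'}\kappa_j,\qquad t_j=\inf\{t\ge k:\mu(t)\le\mu_j\},\qquad t_{-1}=k.
\end{align*}
Right continuity gives $\mu(t_j)\le\mu_j$. If $s=t_{j-1}<t<t_j$, the left-hand side of \eqref{iso} is at least $2C_2\Phi\,(t-s)$. Hence
\begin{align*}
\Phi\,(t_j-t_{j-1})\le2^j\mu(t_{j-1})\qquad\text{for }j\ge0.
\end{align*}
Taking $j=0$, and then summing over $1\le j\le l$, proves \eqref{levels}.

By Chebyshev's inequality, \eqref{Phi} and \eqref{levels},
\begin{align*}
|P\cap\{u>t_0\}\cap\{\E>2^j\}|\le\mu_j+2^{-j}\Phi\,(t_j-t_0)\le C\Phi^{n'}b_j.
\end{align*}
Where $\E\le2^j$, condition \eqref{A2} gives $|\A|\le\Lambda(1+\Lambda)d_j$. Since $d_{j+1}\le2d_j$, it follows that
\begin{align*}
1+|\A|\le Cd_0+C\sum_{j\ge0}d_j1_{\{\E>2^j\}}.
\end{align*}
Integrate this over $P\cap\{u>t_l\}$, a set of measure at most $C\Phi^{n'}\kappa_l$. Since $\kappa_l\le b_0$, we obtain \eqref{L1flux}.
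\end{proof}

\begin{proof}[Proof of Theorem \ref{seriesthm}]
Fix $r\in(0,1)$ and a unit vector $e$, and let $\epsilon<r/2$. Let $\gamma>0$ be a number to be chosen in terms of $r$.

By \eqref{unitflux}, Lemma \ref{levellem} applies with $P\supset B_1$, $k=0$ and $\Phi=1$. Taking $l$ large, we find a level $k_0$, independent of $\epsilon$, such that $\int_{\{u>k_0\}}(1+|\A|)\le\gamma$. Set
\begin{align*}
\rho_i=r(1-2^{-i-1}),\qquad\Delta_i=\rho_{i+1}-\rho_i,\qquad k_{i+1}=k_i+\Delta_i,\qquad P_i=\{x\cdot e>\rho_i\}.
\end{align*}
We prove by induction that
\begin{align}\label{induct}
\int_{P_i\cap\{u>k_i\}}(1+|\A|)\le\gamma2^{-ni}.
\end{align}

The case $i=0$ holds by the choice of $k_0$. Assume \eqref{induct}, and let $\chi=\min\{1,(x\cdot e-\rho_i)_+/\Delta_i\}$. For $k_i\le s<t$, the function $\chi\min\{(u-s)_+,t-s\}$ vanishes on $B_\epsilon$. Inserting it in \eqref{approx} shows that \eqref{Phi} holds on $P_{i+1}$ with $k=k_i$ and
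\begin{align*}
\Phi=\frac{\gamma2^{-ni}}{\Delta_i}=\frac{4\gamma}r\,2^{-(n-1)i}.
\end{align*}
Moreover $\mu(k_i)\le\gamma2^{-ni}=\Phi\Delta_i$, so \eqref{levels} gives $t_0\le k_{i+1}$. By \eqref{L1flux} with $l=0$,
\begin{align*}
\int_{P_{i+1}\cap\{u>k_{i+1}\}}(1+|\A|)\le CS_0\Big(\frac{4\gamma}r\Big)^{n'}2^{-ni}.
\end{align*}
This is at most $\gamma2^{-n(i+1)}$ when $\gamma$ is a small multiple of $r^n$, which completes the induction.

Letting $i\to\infty$, we get $u_\epsilon\le k_0+r$ in $\{x\cdot e>r\}$. The choices $e=\pm e_1,\dots,\pm e_n$ bound $u_\epsilon$ outside $[-r,r]^n$. Since $r$ is arbitrary, \eqref{away} holds, and Lemma \ref{limitlem} finishes the proof.
\end{proof}

\section{The sharp thresholds}\label{sec8}
It remains to evaluate the two criteria in the cases listed in the introduction.

\begin{proof}[Proof of Theorem \ref{Main1}]
Assume \eqref{pcond}. If all the exponents are equal, they must equal $1$, and $F$ is not superlinear. Otherwise let $q=p_n$, and let $m$ be the number of indices with $p_i<q$. Multiplying \eqref{pcond} by $q$ and subtracting $n$ gives \eqref{mcond}, so (R) holds by Lemma \ref{powerlem}. In both cases Theorem \ref{remthm} gives the Bers property.

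Now assume that \eqref{pcond} fails. Then $p_1>1$ and
\begin{align*}
\frac1{p_n'}<\beta:=\frac1{n-1}\sum_i\frac1{p_i'}.
\end{align*}
The body $K_j$ lies between two fixed multiples of the box $\{|\sigma_i|\le2^{j/p_i'}\}$. Hence $d_j\le C2^{j/p_n'}$ and $\kappa_j\le C2^{-j\beta}$, and so
\begin{align*}
d_jb_j\le C(j+1)\,2^{j(1/p_n'-\min\{\beta,1\})}.
\end{align*}
The series \eqref{series} converges, and Theorem \ref{seriesthm} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main2}, part (3)]
By lowering $p$ if necessary, we may assume that $1<p<n-1$ while \eqref{gap} still holds. The growth bounds show that $d_j\le C2^{j/q'}$ and that $K_i$ contains a ball of radius $c2^{i/p'}$ centered at $0$. The body $K_i$ also contains a point at distance $d_i$ from the origin. By convexity, for $i\le j$,
\begin{align*}
|K_i|\ge c\,d_i2^{i(n-1)/p'}\ge c\,2^{i-j}d_j2^{i(n-1)/p'}.
\end{align*}
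Since $\frac1p>\frac1{n-1}$, summing a geometric series gives $b_j\le Cd_j^{-1/(n-1)}2^{-j/p'}$. Therefore
\begin{align*}
d_jb_j\le C\,2^{j\left(\frac{n-2}{(n-1)q'}-\frac1{p'}\right)}.
\end{align*}
The exponent is negative exactly when \eqref{gap} holds. Theorem \ref{seriesthm} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main3}]
Part (1) is contained in Theorem \ref{remthm}. In part (2), if $\phi$ is not superlinear, take $h=\phi$ and use part (1). Otherwise combine Lemma \ref{orliczlem} with Theorem \ref{remthm}. In both cases $F(\xi)\ge\phi(|\xi|/2)\ge c\,\phi(|\xi|)$, so this shows the sharpness of \eqref{calderon}.

Part (3) is Theorem \ref{Main1} with $p_1=\cdots=p_{n-1}=p$ and $p_n=q$. For these exponents \eqref{pcond} is the negation of \eqref{gap}. The planar statement follows from part (1) and Theorem \ref{Main2}(1).
\end{proof}

\begin{proof}[Proof of Corollary \ref{classical}]
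The two equations are the Euler--Lagrange equations of
\begin{align*}
F(\xi)=\tfrac12(\xi_1^2+\xi_2^2)+\cosh\xi_3-1\qquad\text{and}\qquad F(\xi)=\tfrac12|\xi|^2+\tfrac14\xi_n^4.
\end{align*}
The first integrand satisfies (R) by Lemma \ref{explem}. The second does so by Lemma \ref{powerlem}, because \eqref{mcond} reads $n-1\ge3$. By Theorem \ref{remthm}, $u$ is a solution in $B_1$.

Let $L$ bound $|Du|$ in $B_{3/4}\setminus B_{1/4}$. For small $h\in\R^n$, put $u_h=u(\cdot+h)$. The function $\varphi=(u_h-u-L|h|)_+1_{B_{1/2}}$ belongs to $\X$ and has compact support in $B_{1/2}$. Testing the equations for $u_h$ and $u$ with it gives
\begin{align*}
\int_{\{\varphi>0\}}\big(DF(Du_h)-DF(Du)\big)\cdot(Du_h-Du)=0.
\end{align*}
Strict convexity forces $\varphi=0$, so $u$ is Lipschitz near $0$. On bounded sets of gradients the equation is smooth and uniformly elliptic. The De Giorgi--Nash theorem and Schauder estimates now give $u\in C^\infty(B_1)$.
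\end{proof}

\end{document}
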